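\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\title[Exact time growth for the wave equation]{Exact time growth of weak-type $(1,1)$ and $L^p$ bounds for the wave equation on $ax+b$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcosh}{arcosh}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $L$ be the distinguished Laplacian on the $ax+b$ group $G=\R_+\ltimes\R^n$ with its right Haar measure. We find the exact order in $t$ of the weak-type $(1,1)$ and $L^p$ norms of $(\Id+L)^{-\alpha/2}\cos(t\sqrt L)$ and $(\Id+L)^{-\alpha/2}e^{it\sqrt L}$, in the whole admissible range of $\alpha$. The weak-type norm is comparable to $(1+|t|)^{1/2}$ if $\alpha>n/2$, and to $1+|t|$ if $\alpha=n/2$. For $1<p<\infty$ and $\alpha\geq n|1/p-1/2|$, the $L^p$ norm is comparable to $(1+|t|)^{|1/p-1/2|}$. The exponents $1/2$ and $|1/p-1/2|$ are half of those in the estimates of M\"uller--Thiele and Wang--Yan.
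\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq1$. The $ax+b$ group is $G=\R_+\ltimes\R^n$, with multiplication
\[
(x,y)\cdot(x',y')=(xx',y+xy').
\]
The left-invariant metric $x^{-2}(dx^2+dy^2)$ makes $G$ a real hyperbolic space, whose distance we call $d$. All function spaces on $G$ refer to the right Haar measure $d\rho=x^{-1}dx\,dy$. The distinguished Laplacian
\[
L=-(x\partial_x)^2-\sum_{j=1}^n(x\partial_{y_j})^2
\]
is self-adjoint on $L^2(G)$, with spectrum $[0,\infty)$.

We study the large-time behaviour of the solution of
\begin{equation}\label{wave}
\partial_t^2u+Lu=0,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=g.
\end{equation}
Write $\|f\|_{p,\alpha}=\|(\Id+L)^{\alpha/2}f\|_{L^p(G)}$. M\"uller and Thiele \cite{MT} proved that
\begin{equation}\label{MT}
\|u(t,\cdot)\|_{L^p(G)}\leq C\big((1+|t|)^{2|1/p-1/2|}\|f\|_{p,\alpha_0}+(1+|t|)\|g\|_{p,\alpha_1}\big)
\end{equation}
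when $\alpha_0$ and $\alpha_1+1$ exceed $n|1/p-1/2|$. See \cite{MV} for Damek--Ricci spaces. Akylzhanov, Kuznetsova, Ruzhansky and Zhang \cite{AKRZ} showed that both powers of $1+|t|$ are optimal for $p=1$. For $1<p<\infty$, Wang and Yan \cite{WY1} extended \eqref{MT} to the endpoint values of $\alpha_0,\alpha_1$, and proved that the factor in front of $g$ is optimal. In \cite{WY2} they showed that, for $t\neq0$,
\begin{equation}\label{WY}
\|u(t,\cdot)\|_{L^{1,\infty}(G)}\leq C(1+|t|)\big(\|f\|_{1,\alpha_0}+\|g\|_{1,\alpha_1}\big)
\end{equation}
holds exactly when $\alpha_0\geq n/2$ and $\alpha_1\geq n/2-1$.

The optimality of $1+|t|$ in \eqref{WY} is obtained in \cite{WY2} from the velocity $g$. For the position $f$, the lower bound given there is a constant. We determine the growth of the position term in both \eqref{MT} and \eqref{WY}. Put
\[
\mathcal C_\alpha(t)=(\Id+L)^{-\alpha/2}\cos(t\sqrt L),\qquad
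\mathcal U_\alpha(t)=(\Id+L)^{-\alpha/2}e^{it\sqrt L}.
\]
The symbol $\sim$ denotes a two-sided bound with constants independent of $t\in\R$.

\begin{theorem}\label{thm1}
Let $T(t)$ be either $\mathcal C_\alpha(t)$ or $\mathcal U_\alpha(t)$. Then
\[
\|T(t)\|_{L^1(G)\to L^{1,\infty}(G)}\sim
\begin{cases}(1+|t|)^{1/2}&\text{if }\alpha>n/2,\\ 1+|t|&\text{if }\alpha=n/2.\end{cases}
\]
Consequently, the solutions of \eqref{wave} satisfy
\[
\|u(t,\cdot)\|_{L^{1,\infty}(G)}\leq C\big((1+|t|)^{\gamma_0}\|f\|_{1,\alpha_0}+(1+|t|)^{\gamma_1}\|g\|_{1,\alpha_1}\big)
\]
for all $t$ if and only if $\alpha_1\geq n/2-1$, $\gamma_1\geq1$, and
\[
\text{either}\quad\alpha_0>n/2,\ \gamma_0\geq1/2,\qquad\text{or}\quad\alpha_0=n/2,\ \gamma_0\geq1 .
\]
\end{theorem}

On $L^p$ there is no such jump at the critical regularity.

\begin{theorem}\label{thm2}
Let $1<p<\infty$ and $\alpha\geq n|1/p-1/2|$, and let $T(t)$ be either $\mathcal C_\alpha(t)$ or $\mathcal U_\alpha(t)$. Then
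\[
\|T(t)\|_{L^p(G)\to L^p(G)}\sim(1+|t|)^{|1/p-1/2|}.
\]
Thus the exponent $2|1/p-1/2|$ in \eqref{MT} can be replaced by $|1/p-1/2|$, also at the endpoint regularity, and by nothing smaller.
\end{theorem}

For smaller $\alpha$ and $t\neq0$ these norms are infinite \cite{WY1,WY2}. The upper bound $1+|t|$ at $\alpha=n/2$, the statements about $g$, and the estimates for bounded times rest on \cite{MT,WY1,WY2}. Everything else is proved here.

The upper bounds come from orthogonality in $y$. In time $t$ a wave spreads over about $t$ unit layers in $\log x$, and the parts reaching different layers have different horizontal frequencies. For the weak-type bound we exploit this through a Calder\'on--Zygmund decomposition in $y$ alone, at $\sqrt t$ times the usual height. For the $L^p$ bound we apply the theorem of Seeger, Sogge and Stein \cite{SSS} to each pair of layers, and sum with a square function for lacunary cones. A decomposition into layers, leading to Fourier integral operators with a quadratic defining function, also appears in the work of Wang and Yan \cite{WY3} on local smoothing in hyperbolic space.

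The lower bound on $L^p$ comes from a lacunary sum. At $\alpha=n/2$ we blow up the propagator to a weighted Radon transform. If $4\mid n$, the limit contains no Hilbert transform, and we test it on a measure of Kakeya type. That measure is a variant of the binary-digit construction of Besicovitch sets \cite{Bi,Ke}, and we estimate its projections by the energy method of \cite{Ka}.

Section \ref{s2} contains a formula for the wave kernel and the results we quote. Section \ref{s3} proves a weak-type criterion and constructs the Kakeya measure. The upper bounds are proved in Section \ref{s4} and the lower bounds in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Coordinates and notation}
From now on we use the coordinates $(s,y)$, where $s=\log x$. Then $d\rho=ds\,dy$, $L=-\partial_s^2-e^{2s}\Delta_y$, and
\[
\cosh d\big((s,y),(s',y')\big)=\cosh(s-s')+\tfrac12e^{-s-s'}|y-y'|^2 .
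\]
In particular $d\geq|s-s'|$. For an operator $T$ we write $\|T\|_p$ for its norm on $L^p$, and $\|T\|_\w$ for its norm from $L^1$ to $L^{1,\infty}$. We use the standard inequalities
\begin{gather}
\Big\|\sum_jT_j\Big\|_\w^{1/2}\leq\sum_j\|T_j\|_\w^{1/2},\label{sum}\\
\|T\|_p\leq C_p\|T\|_\w^{2/p-1}\|T\|_2^{2-2/p},\qquad1<p<2.\label{marc}
\end{gather}
The second is Marcinkiewicz interpolation.

Our Fourier transform is $\widehat h(\lambda)=\int h(z)e^{-i\lambda z}dz$, with inverse $\psi\mapsto\check\psi$. We write $S^a$ for the symbols of order $a$ on $\R$, and $S^a_c$ for those $m\in S^a$ with $\supp\check m\subset[-1,1]$. If $M\in S^a$ and $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$, then $\check m=\chi\check M$ defines a symbol $m\in S_c^a$, and $M-m$ is a Schwartz function. We call $m$ a \emph{truncation} of $M$. For any symbol $m$, not necessarily even, set
\[
T_{m,t}=\psi_{m,t}(\sqrt L),\qquad\psi_{m,t}(\lambda)=m(\lambda)e^{-it\lambda}+m(-\lambda)e^{it\lambda}.
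\]
For even $m$ this is $2m(\sqrt L)\cos(t\sqrt L)$. Replacing $t$ by $-t$ only reflects $m$, so we may assume $t\geq0$.

\subsection{Spherical analysis on $G$}
Let $\psi$ be even, with $\check\psi\in C_c^\infty(\R)$. Since $L$ is conjugate to the shifted Laplace--Beltrami operator, the kernel of $\psi(\sqrt L)$ with respect to $d\rho$ is $e^{-n(s+s')/2}\mathcal K(\cosh d)$ for some function $\mathcal K$. The spherical transform is the Fourier transform of the Abel transform, which means that
\begin{equation}\label{abel}
\int_{\R^n}\mathcal K\big(\cosh\tau+\tfrac12|w|^2\big)\,dw=\check\psi(\tau).
\end{equation}
See \cite{Ko} and \cite[Section 2]{WY1}. The left side equals $(2\pi)^{n/2}W^{n/2}\mathcal K(\cosh\tau)$, where
\[
W^\gamma h(z)=\frac1{\Gamma(\gamma)}\int_0^\infty h(z+a)a^{\gamma-1}da
\]
is the Weyl fractional integral. Hence
\begin{equation}\label{inv}
\mathcal K=(2\pi)^{-n/2}W^{-n/2}(\check\psi\circ\arcosh).
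\end{equation}
The operator $W^{-n/2}$ has Fourier multiplier $(-i\lambda)^{n/2}=|\lambda|^{n/2}e^{-i\frac{n\pi}4\sgn\lambda}$, and $W^{-n/2}h(z)$ depends only on the values of $h$ on $[z,\infty)$. By approximation, if $\supp\check\psi\subset[-R,R]$, then the kernel of $\psi(\sqrt L)$ is supported in $\{d\leq R\}$.

\begin{lemma}\label{kernel}
Let $m\in S_c^{-\alpha}$ and $t\geq20$. Put
\[
r=r(s,s')=(2e^{s+s'}\cosh t)^{1/2},\qquad\kappa=\kappa(s,s')=\frac{\cosh(s-s')}{\cosh t}.
\]
Then the Schwartz kernel of $T_{m,t}$ is
\begin{equation}\label{K}
r^{-n}q_t\big(\kappa-1+r^{-2}|y-y'|^2\big),
\end{equation}
where $q_t$ is a distribution supported in $[-3,2]$. Moreover:
\begin{enumerate}
\item[(a)] $\widehat{q_t}\in S^{n/2-\alpha}$ uniformly in $t$, and for $|\lambda|\geq1$,
\[
\widehat{q_t}(\lambda)=\pi^{-n/2}(\tanh t)(-i\lambda)^{n/2}m(\lambda\tanh t)+O(|\lambda|^{n/2-\alpha-1}).
\]
\item[(b)] The kernel vanishes for $|s-s'|>t+1$, and its integral in $y$ vanishes for $|s-s'|<t-1$.
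\item[(c)] If $m\neq0$ is a Schwartz function, then $q_t$ converges uniformly as $t\to\infty$ to a smooth function $q_\infty$, which is not identically zero on $[-1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\check\psi_{m,t}(\tau)=\check m(\tau-t)$ for $\tau\geq0$. Substitute $\cosh\tau=(1+z)\cosh t$. Then $\check\psi_{m,t}(\tau)$ becomes $h_t(z)=\check m(\theta_t(z))$, where
\[
\theta_t(z)=\log\frac{1+z+\sqrt{(1+z)^2-(\cosh t)^{-2}}}{1+\tanh t}.
\]
The distribution $h_t$ is supported in $[e^{-1}-1,e-1]$. Near this interval the $\theta_t$ are diffeomorphisms with uniform bounds, and they converge in $C^\infty$ to $\log(1+z)$. Also $\theta_t(0)=0$ and $\theta_t'(0)=\coth t$. The change of variables formula for conormal distributions \cite[Section 18.2]{Ho} gives, uniformly in $t$,
\[
\widehat{h_t}(\lambda)-(\tanh t)\,m(\lambda\tanh t)\in S^{-\alpha-1}.
\]
Choose $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and let $q_t=\pi^{-n/2}\chi\,W^{-n/2}h_t$. Then (a) holds. Since
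\[
\frac{\cosh d}{\cosh t}-1=\kappa-1+r^{-2}|y-y'|^2>-1,
\]
\eqref{inv} gives \eqref{K} when $\check m$ is smooth. The general case follows by mollifying $\check m$.

The integral of the kernel in $y$ is $\check\psi_{m,t}(s-s')$ by \eqref{abel}, and (b) follows. In case (c), $h_t$ converges in $C_c^\infty$ to $h_\infty(z)=\check m(\log(1+z))$. If $W^{-n/2}h_\infty$ vanished on $[-1,\infty)$, then applying $W^{n/2}$ would give $h_\infty=0$.
\end{proof}

\subsection{Wave estimates and Fourier integrals}
If $m_e$ and $m_o$ are the even and odd parts of $m$, then
\[
\psi_{m,t}(\lambda)=2m_e(\lambda)\cos t\lambda-2i\lambda m_o(\lambda)\,\frac{\sin t\lambda}{\lambda}.
\]
The known estimates for the cosine and sine propagators therefore give the following.

\begin{lemma}\label{known}
Let $m\in S^{-\alpha}$ and $t\in\R$.
\begin{enumerate}
\item[(a)] If $\alpha>n/2$, then $\|T_{m,t}\|_1\leq C(1+|t|)$. In particular, $m(\sqrt L)$ is bounded on $L^p(G)$, $1\leq p\leq\infty$, for every even Schwartz function $m$.
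\item[(b)] If $1<p<\infty$ and $\alpha=n|1/p-1/2|$, then $\|T_{m,t}\|_p\leq C(1+|t|)$.
\item[(c)] If $\alpha=n/2$, then $\|T_{m,t}\|_\w\leq C(1+|t|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \cite[Theorem 8.1]{MT}. Part (b) follows from \cite[Theorem 1.1]{WY1} and the $L^p$ boundedness of even multipliers in $S^0$ \cite[Theorem 2.4]{HS}. Part (c) follows from \cite[Proposition 4.3]{WY2}.
\end{proof}

We also need the theorem of Seeger, Sogge and Stein \cite{SSS}, in the following special case; see also \cite[Chapters IX and XI]{St}.

\begin{lemma}\label{SSS}
Let $\Phi(z,z')$ be real and smooth on $\R^{n+1}\times\R^{n+1}$, and let $b\in C_c^\infty(\R^{2n+2})$. Suppose that
\[
J(\Phi)=\det\begin{pmatrix}0&\Phi_{z'}\\ \Phi_z&\Phi_{zz'}\end{pmatrix}\neq0\quad\text{on }\{\Phi=0\}\cap\supp b.
\]
Let $1<p<\infty$, $\alpha\geq n|1/p-1/2|$ and $\widehat q\in S^{n/2-\alpha}$. Then the operator with kernel $b\,q(\Phi)$ is bounded on $L^p(\R^{n+1})$. The bound is uniform for $\widehat q$ in a bounded set of symbols and $\Phi$ in a $C^\infty$-compact family of such functions.
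\end{lemma}

Indeed, this is a Fourier integral operator of order $-\alpha$ associated with a local canonical graph.

\section{Some useful results}\label{s3}

\subsection{A weak-type criterion}
We say that an operator $T$ has \emph{cancellation constant} at most $B$ if
\begin{equation}\label{canc}
\int_\R\int_{\R^n\setminus3Q}|Tb(s,y)|\,dy\,ds\leq B\|b\|_1
\end{equation}
for every cube $Q\subset\R^n$ and every $b\in L^1\cap L^2$ supported in $\R\times Q$ with $\int b(s,y)\,dy=0$ for almost every $s$.

\begin{proposition}\label{CZ}
Let $\gamma>1/2$ and $R\geq1$. Let $\psi$ be even, with $\supp\check\psi\subset[-R,R]$ and $|\psi(\lambda)|\leq A(1+\lambda^2)^{-\gamma/2}$. If $T=\psi(\sqrt L)$ has cancellation constant at most $B$, then
\[
\|T\|_\w\leq C_{n,\gamma}\big(A\sqrt R+B\big).
\]
\end{proposition}

\begin{proof}
We may assume $\gamma\leq1$. As quadratic forms $\Id+L\geq\Id-\partial_s^2$, so operator monotonicity gives $(\Id+L)^{-\gamma}\leq(\Id-\partial_s^2)^{-\gamma}$. Since $\gamma>1/2$, the operator $(\Id-\partial_s^2)^{-\gamma/2}$ maps $L^1(\R)$ to $L^2(\R)$. Hence
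\begin{equation}\label{L2}
\|Tg\|_2^2\leq CA^2\int_{\R^n}\Big(\int_\R|g(s,y)|\,ds\Big)^2dy.
\end{equation}

Let $f$ be bounded with compact support. Cut $\R$ into intervals $J$ of length $R$. The operator $T$ maps functions supported in $J\times\R^n$ to functions supported in $3J\times\R^n$, and the latter sets have bounded overlap. So we may assume that $f$ is supported in a single set $J\times\R^n$.

Fix $\mu>0$ and put $\Lambda=\mu\sqrt R/A$. Let $\{Q\}$ be the maximal dyadic cubes on which the function $y\mapsto\int|f(s,y)|\,ds$ has average greater than $\Lambda$. Define
\[
b_Q(s,y)=\Big(f(s,y)-\frac1{|Q|}\int_Qf(s,y')\,dy'\Big)\one_Q(y),\qquad g=f-\sum_Qb_Q.
\]
Then $\sum|Q|\leq\|f\|_1/\Lambda$, $\sum\|b_Q\|_1\leq2\|f\|_1$ and $\|g\|_1\leq\|f\|_1$. Also $\int|g(s,y)|\,ds\leq2^n\Lambda$ for almost every $y$. By \eqref{L2},
\[
\rho\{|Tg|>\mu/2\}\leq CA^2\Lambda\mu^{-2}\|f\|_1=CA\sqrt R\,\|f\|_1/\mu.
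\]
The set $E=3J\times\bigcup3Q$ has measure at most $CR\|f\|_1/\Lambda=CA\sqrt R\,\|f\|_1/\mu$. Each $Tb_Q$ is supported in $3J\times\R^n$, so \eqref{canc} gives
\[
\int_{G\setminus E}\Big|T\sum_Qb_Q\Big|\,d\rho\leq2B\|f\|_1.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{horm}
Let $\alpha>n/2$ and $m\in S_c^{-\alpha}$. Then the cancellation constant of $T_{m,t}$ is bounded uniformly in $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{known}(a) we may assume $t\geq20$. We may also assume $\alpha=n/2+\eps$ with $0<\eps<1$. By Lemma \ref{kernel}(a), $q_t$ is an integrable function with
\[
|q_t(z)|\leq C|z|^{\eps-1},\qquad|q_t'(z)|\leq C|z|^{\eps-2}.
\]
Put
\begin{equation}\label{phi}
\phi_{t,\kappa}(w)=q_t(\kappa-1+|w|^2).
\end{equation}
This function is supported in $|w|\leq2$, and the kernel of $T_{m,t}$ is $r^{-n}\phi_{t,\kappa}((y-y')/r)$.

Where $t-2\leq|s-s'|\leq t+1$ we have $|\partial_s\kappa|\sim1$. Integrating first in $s$ and then in $w$, we see that this part of the kernel defines an operator on $L^1(G)$ of norm at most $C\|q_t\|_1$.

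Where $|s-s'|<t-2$ we have $\kappa\leq1/2$. Thus $\phi_{t,\kappa}$ is singular only on a sphere of radius comparable to $1$, and the bounds on $q_t$ and $q_t'$ give
\[
\|\phi_{t,\kappa}(\cdot-w')-\phi_{t,\kappa}\|_1\leq C|w'|^\eps.
\]
Let $b$ and $Q$ be as in \eqref{canc}, and let $\ell$ be the side length of $Q$. Pairs $(s,s')$ with $2r<\ell$ contribute nothing outside $\R\times3Q$. For the other pairs we use the vanishing integral of $b(s',\cdot)$. Their total contribution is at most
\[
C\|b\|_1\sup_{s'}\int_{\{s:\,2r(s,s')\geq\ell\}}\big(\ell/r(s,s')\big)^\eps ds\leq C\|b\|_1,
\]
because $r(s,s')$ is a constant multiple of $e^{s/2}$ for fixed $s'$.
\end{proof}

The next lemma will handle the low frequencies of the half-wave group.

\begin{lemma}\label{lip}
Let $R\geq1$, and let $F$ be an even Lipschitz function with
\[
|F(\lambda)|+R^{-1}|F'(\lambda)|\leq(1+\lambda^2)^{-n}.
\]
Then $\|F(\sqrt L)\|_\w\leq C\sqrt R$, and $\|F(\sqrt L)\|_p\leq C_pR^{1/p-1/2}$ for $1<p\leq2$.
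\end{lemma}

\begin{proof}
Choose an even nonzero $\chi\in C_c^\infty(-1,1)$ with $\widehat\chi\geq0$, and put $m=\widehat\chi*(1+\lambda^2)^{-n/2}$. Then $m\in S_c^{-n}$ is even, and $m(\lambda)\geq c(1+\lambda^2)^{-n/2}$. The function $H=F/m$ satisfies $\|H\|_q\leq C$ and $\|H'\|_q\leq CR$ for $q=2,\infty$.

Apply a smooth even dyadic partition of unity to $\check H$. This gives $H=\sum_{j\geq0}H_j$, with $\supp\check H_j\subset[-2^{j+1},2^{j+1}]$ and
\[
\|H_j\|_2+\|H_j\|_\infty\leq C\min\{1,2^{-j}R\}.
\]
We have
\[
(mH_j)(\sqrt L)=\int_0^\infty\check H_j(\tau)\,T_{m,\tau}\,d\tau.
\]
By Lemma \ref{horm}, this operator has cancellation constant at most $C\|\check H_j\|_1\leq C2^{j/2}\|H_j\|_2$. Proposition \ref{CZ}, with $\gamma=n$, gives
\[
\|(mH_j)(\sqrt L)\|_\w\leq C2^{j/2}\min\{1,2^{-j}R\}.
\]
Now sum by \eqref{sum}, and then apply \eqref{marc}.
\end{proof}

\subsection{A measure of Kakeya type}
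The following measure has projections whose typical height, at slope $\tau$, is $\tau^{-n}$.

\begin{lemma}\label{kakeya}
Let $n\geq2$ and $c_0=2^{-n-2}$. There is a compactly supported probability measure $\nu$ on $\R^2$ with the following properties. For almost every $\tau\in(0,1)$, the image of $\nu$ under $(a,b)\mapsto a+\tau b$ has a density $p_\tau$. There is $c>0$ such that, for all $0<\theta\leq1/2$,
\begin{equation}\label{kak}
\int_\theta^{2\theta}\tau^{-n}\big|\{p_\tau>c_0\tau^{-n}\}\big|\,\frac{d\tau}\tau\geq c.
\end{equation}
\end{lemma}

\begin{proof}
Put $\tau_i=i^{-1/(n-1)}$ for $i\geq1$. Then
\begin{equation}\label{gaps}
\tau_i\leq2\tau_{i+1},\qquad0\leq\tau_i-\tau_{i+j}\leq j\tau_i^n,\qquad\sum_i\tau_i^n<\infty.
\end{equation}
Let $\epsilon_1,\epsilon_2,\dots$ be independent and uniformly distributed in $\{0,1\}$. Let $\nu$ be the law of $(a,b)=\sum_i\epsilon_i2^{-i}(-\tau_i,1)$. We must study the law $\nu_\tau$ of
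\[
X_\tau=\sum_i\epsilon_i2^{-i}(\tau-\tau_i).
\]

\emph{Support.} If $\tau_{k+1}\leq\tau\leq\tau_k$, then by \eqref{gaps} the terms with $i>k$ have sum in $[0,2^{1-k}\tau_k^n]$. The first $k$ terms give at most $2^k$ different sums. Hence
\begin{equation}\label{supp}
|\supp\nu_\tau|\leq2\tau_k^n\leq2^{n+1}\tau^n.
\end{equation}

\emph{Energy.} Let $X'_\tau$ be defined by an independent copy $(\epsilon_i')$ of the digits. We claim that, for all $\delta>0$,
\begin{equation}\label{energy}
\frac1\delta\int_\theta^{2\theta}\mathbb P\big(|X_\tau-X'_\tau|\leq\delta\big)\,d\tau\leq C\theta^{1-n}.
\end{equation}
The two digit sequences first differ at the index $i$ with probability $2^{-i}$. Conditionally on this event,
\[
X_\tau-X_\tau'=\pm2^{-i}\big((\tau-\tau_i)V+Z\big).
\]
Here $V$ and $Z$ do not depend on $\tau$, and $|Z|\leq2\tau_i^n$ by \eqref{gaps}. The variable $V-1$ is a difference of two independent uniform variables on $[0,1]$. So $V$ has density at most $v$ at each point $v\in[0,2]$, and
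\[
\mathbb E\big[V^{-1}\one_{\{V\leq\eta\}}\big]\leq\min\{\eta,2\}.
\]

The set of $\tau\in[\theta,2\theta]$ with $|X_\tau-X'_\tau|\leq\delta$ has measure at most $\min\{\theta,2^{i+1}\delta/V\}$. Thus each index $i$ contributes at most $4$ to the left side of \eqref{energy}. There are at most $(2/\theta)^{n-1}$ indices with $\tau_i\geq\theta/2$.

If $\tau_i<\theta/2$, the set is empty unless $V\leq(4\tau_i^n+2^{i+1}\delta)/\theta$. Such an index therefore contributes at most
\[
\frac{8\tau_i^n}\theta+\min\Big\{\frac{2^{i+2}\delta}\theta,\frac\theta{2^i\delta}\Big\}.
\]
The sum of these quantities over $i$ is at most $C/\theta\leq C\theta^{1-n}$. This proves \eqref{energy}.

\emph{Conclusion.} We have
\[
\|\nu_\tau*\delta^{-1}\one_{[0,\delta]}\|_2^2\leq\delta^{-1}\mathbb P\big(|X_\tau-X'_\tau|\leq\delta\big).
\]
By \eqref{energy}, Fatou's lemma and weak compactness in $L^2$, the measure $\nu_\tau$ has a density $p_\tau$ for almost every $\tau$, and
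\[
\int_\theta^{2\theta}\|p_\tau\|_2^2\,d\tau\leq C\theta^{1-n}.
\]
By \eqref{supp}, the set $E_\tau=\{p_\tau>c_0\tau^{-n}\}$ carries at least half the mass of $p_\tau$. The Cauchy--Schwarz inequality gives
\[
\frac\theta2\leq\int_\theta^{2\theta}\int_{E_\tau}p_\tau(u)\,du\,d\tau\leq\Big(C\theta^{1-n}\int_\theta^{2\theta}|E_\tau|\,d\tau\Big)^{1/2},
\]
and \eqref{kak} follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: the upper bounds}\label{s4}

Both theorems reduce to the following statement.

\begin{proposition}\label{upper}
Let $m\in S_c^{-\alpha}$ and $t\in\R$.
\begin{enumerate}
\item[(a)] If $\alpha>n/2$, then $\|T_{m,t}\|_\w\leq C(1+|t|)^{1/2}$.
\item[(b)] If $1<p\leq2$ and $\alpha\geq n(1/p-1/2)$, then $\|T_{m,t}\|_p\leq C(1+|t|)^{1/p-1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{horm} and Proposition \ref{CZ}, with $\gamma=\alpha$ and $R=1+|t|$. In (b) we may assume $t\geq20$, by Lemma \ref{known}(b).

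\smallskip
\noindent\textbf{Step 1: one pair of layers.}
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(s-k)=1$, and put
\[
T_{l,k}=\chi(s-l)\,T_{m,t}\,\chi(s-k).
\]
By Lemma \ref{kernel}(b), $T_{l,k}=0$ unless $|l-k|\leq t+3$. Let $r_j=(2e^j\cosh t)^{1/2}$, and substitute
\begin{equation}\label{resc}
s=l+u,\qquad s'=k+u',\qquad y=r_{l+k}v,\qquad y'=r_{l+k}v'.
\end{equation}
This turns $T_{l,k}$ into an operator $S$ on $\R^{1+n}$ with the same $L^p$ norm. Its kernel is $K(u,u',v-v')$, where
\begin{gather*}
K(u,u',v)=\chi(u)\chi(u')e^{-n(u+u')/2}q_t(\Phi),\\
\Phi=Ae^{u-u'}+Be^{u'-u}+e^{-u-u'}|v|^2-1,
\end{gather*}
with $A=e^{l-k}/(2\cosh t)$ and $B=e^{k-l}/(2\cosh t)$. The support of $K$ lies in a fixed compact set. The pair $(A,B)$ lies in the compact set $\{0\leq A,B\leq e^3,\ 4AB\leq1/2\}$.

The condition in Lemma \ref{SSS} is unaffected by separate changes of the two variables, and by multiplying $\Phi$ by a nonvanishing function. With $X=e^u$ and $X'=e^{u'}$, we may therefore check it for
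\[
\Psi=XX'\Phi=AX^2+BX'^2-XX'+|v-v'|^2.
\]
The mixed Hessian of $\Psi$ is $\operatorname{diag}(-1,-2,\dots,-2)$, so
\begin{align*}
2^{-n}|J(\Psi)|&=\big|2|v-v'|^2-(2AX-X')(2BX'-X)\big|\\
&=\big|2\Psi+(1-4AB)XX'\big|.
\end{align*}
This is nonzero where $\Psi=0$. Localize $v'$ to unit cubes and use translation invariance. Lemmas \ref{kernel}(a) and \ref{SSS} then give
\begin{equation}\label{block}
\|T_{l,k}\|_p\leq C\qquad\text{uniformly in }l,k,t.
\end{equation}

For each $k$ there are boundedly many $l$ with $t-10<|l-k|\leq t+3$, and conversely. By \eqref{block}, the sum of these $T_{l,k}$ has norm $O(1)$ on $L^p$. It remains to estimate
\[
T'=\sum_{|l-k|\leq t-10}T_{l,k}.
\]

\smallskip
\noindent\textbf{Step 2: lacunary cones.}
Let $(\sigma,\xi)$ be the Euclidean frequency dual to $(s,y)$, and write $\langle\sigma\rangle=(1+\sigma^2)^{1/2}$. Choose a real $\beta\in C_c^\infty(-1,1)$ with $\sum_j\beta(\cdot+j)^2=1$. Let $\Pi_j$ be the Fourier multiplier operator with symbol
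\[
\beta\big(j+2\log(r_0|\xi|/\langle\sigma\rangle)\big).
\]
Then $\sum_j\Pi_j^2=\Id$ strongly on $L^2$. For every choice of signs, the symbol $M$ of $\sum\pm\Pi_j$ satisfies
\[
|\partial_\sigma^i\partial_\xi^\gamma M|\leq C_{i,\gamma}|\sigma|^{-i}|\xi|^{-|\gamma|},
\]
with constants independent of the signs and of $r_0$. The Marcinkiewicz multiplier theorem and Khinchine's inequality give, for $1<q<\infty$,
\begin{equation}\label{sq}
\Big\|\Big(\sum_j|\Pi_jf|^2\Big)^{1/2}\Big\|_q\leq C_q\|f\|_q.
\end{equation}
We use two consequences, both for $p\leq2$. Duality and the inclusion $\ell^p\subset\ell^2$ give
\begin{equation}\label{out}
\Big\|\sum_j\Pi_jg_j\Big\|_p^p\leq C\sum_j\|g_j\|_p^p.
\end{equation}
H\"older's inequality gives, for every finite set $I\subset\Z$,
\begin{equation}\label{in}
\sum_{j\in I}\|\Pi_jf\|_p^p\leq C(\#I)^{1-p/2}\|f\|_p^p.
\end{equation}

\smallskip
\noindent\textbf{Step 3: frequency localization.}
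We claim that there is $c>0$ such that, for $|l-k|\leq t-10$ and $a,b\in\Z$,
\begin{equation}\label{off}
\|R^{a,b}_{l,k}\|_p\leq Ce^{-c(|a|+|b|)},\qquad R_{l,k}^{a,b}:=\Pi_{l+k+a}T_{l,k}\Pi_{l+k+b}.
\end{equation}
Under \eqref{resc}, $\Pi_{l+k+a}$ becomes the operator $P_a$ with symbol $\beta(a+2\log(|\xi|/\langle\sigma\rangle))$. The $P_a$ are uniformly bounded on $L^q$ for $1<q<\infty$. It thus suffices to prove
\begin{equation}\label{off2}
\|P_aS\|_p+\|SP_a\|_p\leq Ce^{-2c|a|}.
\end{equation}
The transpose of $S$ has the same form, with $A$ and $B$ exchanged, so we consider only $P_aS$. By \eqref{block} we may assume that $|a|$ is large.

In the present range $A,B\leq e^{-10}$. Hence on the part of $\supp K$ where $|\Phi|\leq1/4$,
\[
|\partial_u\Phi|\sim|\partial_{u'}\Phi|\sim|\nabla_v\Phi|\sim1.
\]
So there is $C_0$ such that $|\lambda\nabla\Phi-\zeta|\geq c'(|\lambda|+|\zeta|)$ there, for all $\lambda\in\R$ and all $\zeta=(\sigma,\sigma',\xi)$ outside the cone
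\[
\Sigma=\{C_0^{-1}|\xi|\leq|\sigma|,|\sigma'|\leq C_0|\xi|\}.
\]
Away from $\{\Phi=0\}$ the kernel $K$ is smooth, with uniform bounds. Near that set, write $q_t(\Phi)=(2\pi)^{-1}\int e^{i\lambda\Phi}\widehat{q_t}(\lambda)\,d\lambda$ and integrate by parts in $(u,u',v)$. It follows that $\widehat K$ and all its derivatives decrease rapidly outside $\Sigma$, uniformly in $l,k,t$. In addition, $\widehat K(\sigma,\sigma',0)=0$ by Lemma \ref{kernel}(b).

Take $\gamma\in C_c^\infty(\R)$ equal to $1$ on a sufficiently large interval about $0$. Then
\[
\widehat E(\sigma,\sigma',\xi)=\big(1-\gamma(\log(|\xi|/\langle\sigma\rangle))\big)\widehat K(\sigma,\sigma',\xi)
\]
stays in a bounded subset of the Schwartz space and vanishes at $\xi=0$. The operator $S_E$ with kernel $E(u,u',v-v')$ is therefore uniformly bounded on every $L^q$. For large $|a|$ we have $P_aS=P_aS_E$.

On the support of the symbol of $P_a$ we have $|\xi|\sim e^{-a/2}\langle\sigma\rangle$. There
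\[
|\widehat E|\leq C|\xi|(1+|\sigma|+|\sigma'|+|\xi|)^{-4}\leq Ce^{-|a|/2}(1+|\sigma|+|\sigma'|)^{-2}.
\]
Plancherel's theorem, and the Hilbert--Schmidt bound for each fixed $\xi$, give $\|P_aS_E\|_2\leq Ce^{-|a|/2}$. Interpolating with the uniform bound on $L^q$ for some $1<q<p$, we obtain \eqref{off2}.

\smallskip
\noindent\textbf{Step 4: summation.}
Let $f\in C_c^\infty(G)$. Let $\one_k$ be the indicator of $[k-1,k+1]\times\R^n$, and put $f_k=\one_kf$. Since $T_{l,k}f=\one_lT_{l,k}f_k$, we have $T'f=\sum_{a,b}T^{a,b}f$, where
\[
T^{a,b}f=\sum_l\one_l\sum_{k:\,|l-k|\leq t-10}\Pi_{l+k+a}R^{a,b}_{l,k}\Pi_{l+k+b}f_k.
\]
Use in turn the bounded overlap of the layers, \eqref{out} for fixed $l$, \eqref{off}, and \eqref{in} for fixed $k$. This gives
\begin{align*}
\|T^{a,b}f\|_p^p&\leq Ce^{-cp(|a|+|b|)}\sum_k\sum_{l:\,|l-k|\leq t}\|\Pi_{l+k+b}f_k\|_p^p\\
&\leq Ce^{-cp(|a|+|b|)}\,t^{1-p/2}\|f\|_p^p.
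\end{align*}
Taking $p$-th roots and summing over $a$ and $b$ proves (b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm1} and \ref{thm2}]
Since $2\mathcal C_\alpha(t)=\mathcal U_\alpha(t)+\mathcal U_\alpha(-t)$, it suffices to treat $\mathcal U_\alpha$. By duality we may take $p\leq2$.

Choose $M\in S^{-\alpha}$ equal to $(1+\lambda^2)^{-\alpha/2}$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Let $m$ be a truncation of $M$. Then
\[
\mathcal U_\alpha(-t)=T_{m,t}+F_t(\sqrt L),
\]
where $F_t$ is the even function given for $\lambda\geq0$ by
\[
F_t(\lambda)=(M-m)(\lambda)e^{-it\lambda}-m(-\lambda)e^{it\lambda}.
\]
Both $(M-m)(\lambda)$ and $m(-\lambda)$ decrease rapidly, with their derivatives, as $\lambda\to+\infty$. So Lemma \ref{lip} applies to a fixed multiple of $F_t$, with $R=1+|t|$. The term $T_{m,t}$ is estimated by Proposition \ref{upper}, except for the weak-type bound at $\alpha=n/2$, where we use Lemma \ref{known}(c).
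\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: the lower bounds}\label{s5}

The operators $\mathcal U_\alpha(t)$ and $\mathcal U_\alpha(-t)$ are complex conjugates of each other, so they have the same norms. It therefore suffices to bound the norms of $\mathcal C_\alpha(t)$ from below, for $t\geq0$.

\begin{proposition}\label{lowp}
For $\alpha\geq0$ and $1<p<\infty$,
\[
\|\mathcal C_\alpha(t)\|_p\geq c(1+t)^{|1/p-1/2|},\qquad\|\mathcal C_\alpha(t)\|_\w\geq c(1+t)^{1/2}.
\]
\end{proposition}

\begin{proof}
We have $\|\mathcal C_\alpha(t)\|_2=1$, so the second bound follows from the first and \eqref{marc}. By self-adjointness and interpolation, $\|\mathcal C_\alpha(t)\|_p=\|\mathcal C_\alpha(t)\|_{p'}\geq1$. Thus we may assume that $p<2$ and that $t$ is large.

Fix an even nonzero $m$ with $\check m\in C_c^\infty(-1,1)$. Since $(1+\lambda^2)^{\alpha/2}m$ is a Schwartz function, Lemma \ref{known}(a) gives $\|T_{m,t}\|_p\leq C\|\mathcal C_\alpha(t)\|_p$.

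By Lemma \ref{kernel}(c), the functions \eqref{phi} converge in $L^1(\R^n)$ to a nonzero radial function as $t\to\infty$ and $\kappa\to0$. Hence there are $\varrho,\delta>0$ and a complex number $z_0\neq0$ such that, for all large $t$,
\begin{equation}\label{near}
|\widehat{\phi_{t,\kappa}}(\xi)-z_0|\leq|z_0|/2\qquad\text{if }0\leq\kappa\leq\delta\text{ and }|\xi-\varrho e_1|\leq\delta.
\end{equation}

Let $\eta\neq0$ be a Schwartz function on $\R^n$ with $\widehat\eta$ supported in the unit ball. Fix a large integer $j_0$ and a short interval $I=[0,\delta']$, depending only on $\varrho$ and $\delta$. Put $N=\lfloor t/4\rfloor$. Define $s_0$ by $2^{j_0}r(s_0,s_0)=\varrho$. For $1\leq j\leq N$ let
\[
\xi_j=2^{j+j_0}e_1,\qquad s_j=s_0-2j\log2.
\]
Then $r(s_j,s_0)\xi_j=\varrho e_1$ and $|s_j-s_0|\leq t/2$. Set
\[
f(s,y)=\one_{s_0+I}(s)\,\eta(y)\sum_{j=1}^Ne^{i\xi_j\cdot y},\qquad
g(s,y)=\sum_{j=1}^N\one_{s_j+I}(s)\,\eta(y)e^{i\xi_j\cdot y}.
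\]
The intervals $s_j+I$ are disjoint, so $\|g\|_{p'}\leq CN^{1/p'}$. The sum in $f$ is $2\pi$-periodic in $y_1$ and has mean square $N$. As $\eta$ decreases rapidly and $p<2$, this gives $\|f\|_p\leq CN^{1/2}$.

The unit balls about the points $\xi_j$ are disjoint. So Plancherel's theorem in $y$ gives
\[
\langle T_{m,t}f,g\rangle=(2\pi)^{-n}\sum_{j=1}^N\int_{s_j+I}\int_{s_0+I}\int_{\R^n}\widehat{\phi_{t,\kappa}}(r\xi)\,|\widehat\eta(\xi-\xi_j)|^2\,d\xi\,ds'\,ds.
\]
For $j_0$ large, $\delta'$ small and $t$ large, \eqref{near} applies to $\widehat{\phi_{t,\kappa}}(r\xi)$ throughout the support of the integrand. Therefore $|\langle T_{m,t}f,g\rangle|\geq cN$, and
\[
\|T_{m,t}\|_p\geq cN^{1-1/p'-1/2}=cN^{1/p-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lowend}
We have $\|\mathcal C_{n/2}(t)\|_\w\geq c(1+t)$.
\end{proposition}

\begin{proof}
By Proposition \ref{lowp} we may assume $t\geq20$. Let $m$ be an even truncation of $(1+\lambda^2)^{-n/4}$. Since $(1+\lambda^2)^{n/4}m-1$ is a Schwartz function, Lemma \ref{known}(a) gives
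\[
\|T_{m,t}\|_\w\leq C\|\mathcal C_{n/2}(t)\|_\w.
\]

By Lemma \ref{kernel}(a), for $\lambda\neq0$ we have $\widehat{q_t}(\lambda/\eps)\to c_te^{-i\frac{n\pi}4\sgn\lambda}$ boundedly as $\eps\to0$. Here $c_t=\pi^{-n/2}(\tanh t)^{1-n/2}\sim1$. Thus $\eps q_t(\eps\,\cdot)$ converges, as a distribution, to $c_t$ times the convolution kernel of
\[
\mathcal H_n=\cos(n\pi/4)\,\Id+\sin(n\pi/4)\,\mathcal H,
\]
where $\mathcal H$ is the Hilbert transform on $\R$.

\smallskip
\noindent\emph{Blow-up.}
For $f\in C_c^\infty(\R^{1+n})$ and $\zeta\in\R^n$, let
\[
\mathcal R_\zeta f(u)=\int_{\R^n}f(u-\zeta\cdot y',y')\,dy'.
\]
Put $f_\eps(s',y')=\eps^{-n-1}f(s'/\eps,y'/\eps)$. For $0\leq s\leq t/2$ write $r=r(s,0)$, $\kappa=\kappa(s,0)$, and
\[
a=1-\frac{e^{-s}}{\cosh t},\qquad\vartheta=\frac{2\sqrt{1-\kappa}}{ar}.
\]
Then $a\sim1-\kappa\sim1$ and $\vartheta\sim1/r$. For $\omega\in\Sp^{n-1}$, $u\in\R$ and small $\eps$, let
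\[
y_\eps=r(1-\kappa+\eps au)^{1/2}\omega.
\]
Consider the argument of $q_t$ in \eqref{K} at the pair of points $(s,y_\eps)$, $(\eps s',\eps y')$. It equals
\[
\frac{\cosh(s-\eps s')}{\cosh t}-1+e^{-\eps s'}\frac{|y_\eps-\eps y'|^2}{r^2}
=\eps a\big(u-s'-\vartheta\,\omega\cdot y'+O(\eps)\big).
\]
The error is $O(\eps)$ together with all its derivatives in $(s',y')$, locally uniformly. Taking the last bracket as a new variable in place of $s'$, we obtain, for each fixed $(s,\omega,u)$,
\[
\lim_{\eps\to0}\eps a\,T_{m,t}f_\eps(s,y_\eps)=c_tr^{-n}\,\mathcal H_n\mathcal R_{\vartheta\omega}f(u).
\]
In these coordinates
\[
d\rho=\tfrac12\eps ar^n(1-\kappa+\eps au)^{n/2-1}du\,d\omega\,ds.
\]
Also $-0.51\leq\frac d{ds}\log\vartheta\leq-0.49$. So $ds\sim d\vartheta/\vartheta$, and $\vartheta$ runs through an interval $[\vartheta_1,\vartheta_2]\subset(0,1)$ with $\log(\vartheta_2/\vartheta_1)\geq t/5$.

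Apply the weak-type inequality to $f_\eps$ at a fixed small multiple of the level $\mu/\eps$, and let $\eps\to0$. Fatou's lemma gives, for every $\mu>0$,
\begin{equation}\label{blow}
\mu\int_{\Sp^{n-1}}\int_{\vartheta_1}^{\vartheta_2}\vartheta^{-n}\big|\{|\mathcal H_n\mathcal R_{\vartheta\omega}f|>\mu\vartheta^{-n}\}\big|\,\frac{d\vartheta}\vartheta\,d\omega\leq C\|T_{m,t}\|_\w\|f\|_1,
\end{equation}
where $C$ depends only on $n$.

\smallskip
\noindent\textbf{Case 1: $4\nmid n$.}
Take $f\geq0$ supported in the unit ball, with integral $1$. Each $\mathcal R_{\vartheta\omega}f$ is a probability density supported in $[-2,2]$. Since $\sin(n\pi/4)\neq0$,
\[
|\mathcal H_n\mathcal R_{\vartheta\omega}f(u)|\geq c/|u|\qquad\text{for }|u|>2.
\]
For sufficiently small $\mu$, the level set in \eqref{blow} then has measure at least $c\vartheta^n/\mu$ for all $\vartheta\in[\vartheta_1,\vartheta_2]$. Hence $\|T_{m,t}\|_\w\geq ct$.

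\smallskip
\noindent\textbf{Case 2: $4\mid n$.}
Now $\mathcal H_n=\pm\Id$. Place the measure $\nu$ of Lemma \ref{kakeya} in the $(s',y_1')$-plane of $\R^{1+n}$. Let $f^\delta$ be its Euclidean convolution with a smooth, nonnegative, compactly supported approximate identity. Then $\|f^\delta\|_1=1$. For $\omega_1\geq1/2$ and almost every $\vartheta$,
\[
\mathcal R_{\vartheta\omega}f^\delta\to p_{\vartheta\omega_1}\quad\text{in }L^1(\R)\text{ as }\delta\to0.
\]
Use \eqref{blow} with $f=f^\delta$ and $\mu=c_0$, and let $\delta\to0$. Substitute $\tau=\vartheta\omega_1$, so that $2^{-n}\tau^{-n}\leq\vartheta^{-n}\leq\tau^{-n}$. Another application of Fatou's lemma gives
\[
\int_{\{\omega_1\geq1/2\}}\int_{\omega_1\vartheta_1}^{\omega_1\vartheta_2}\tau^{-n}\big|\{p_\tau>c_0\tau^{-n}\}\big|\,\frac{d\tau}\tau\,d\omega\leq C\|T_{m,t}\|_\w.
\]
The inner range of integration contains $\lfloor t/5\rfloor$ non-overlapping intervals of the form $[\theta,2\theta]$. By \eqref{kak}, the left side is at least $ct$.
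\end{proof}

Propositions \ref{lowp} and \ref{lowend}, together with Section \ref{s4}, prove Theorem \ref{thm2} and the first assertion of Theorem \ref{thm1}. For its second assertion, write
\[
u(t,\cdot)=\cos(t\sqrt L)f+L^{-1/2}\sin(t\sqrt L)g
\]
and consider the two terms separately. By \cite[Section 4]{WY2}, the estimate for the second term holds exactly when $\alpha_1\geq n/2-1$ and $\gamma_1\geq1$, and the estimate for the first term requires $\alpha_0\geq n/2$. For such $\alpha_0$, the first assertion gives precisely the stated conditions on $\gamma_0$. This completes the proof of both theorems.

\begin{thebibliography}{99}

\bibitem{AKRZ} R. Akylzhanov, Yu. Kuznetsova, M. Ruzhansky and H. Zhang, \emph{Norms of certain functions of a distinguished Laplacian on the $ax+b$ groups}, Math. Z. \textbf{302} (2022), 2327--2352.

\bibitem{Bi} C. J. Bishop, \emph{Another Besicovitch--Kakeya set}, note available at \url{https://www.math.stonybrook.edu/~bishop/papers/kakeya.pdf}.

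\bibitem{HS} W. Hebisch and T. Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{Ke} U. Keich, \emph{On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{Ko} T. H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special Functions: Group Theoretical Aspects and Applications, Reidel, 1984, 1--85.

\bibitem{MT} D. M\"uller and C. Thiele, \emph{Wave equation and multiplier estimates on $ax+b$ groups}, Studia Math. \textbf{179} (2007), 117--148.

\bibitem{MV} D. M\"uller and M. Vallarino, \emph{Wave equation and multiplier estimates on Damek--Ricci spaces}, J. Fourier Anal. Appl. \textbf{16} (2010), 204--232.

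\bibitem{SSS} A. Seeger, C. D. Sogge and E. M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. (2) \textbf{134} (1991), 231--251.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{WY1} Y. Wang and L. Yan, \emph{Sharp $L^p$-estimates for wave equation on $ax+b$ groups}, arXiv:2506.17531.

\bibitem{WY2} Y. Wang and L. Yan, \emph{The weak-type $(1,1)$ estimates for wave equation on $ax+b$ groups}, arXiv:2609.27730.

\bibitem{WY3} Y. Wang and L. Yan, \emph{Local smoothing estimates for the wave equation on hyperbolic spaces}, arXiv:2612.07316.

\end{thebibliography}

\end{document}
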